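\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\imp}{\rightarrow}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\FL}[1]{\mathrm{FL}_{\mathrm{#1}}}
\newcommand{\HFL}[1]{\mathrm{HFL}_{\mathrm{#1}}}
\newcommand{\MTL}{\mathrm{MTL}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cl}{\mathrel{\triangleright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Decidability and the Ackermannian Bound\\
for Hypersequent Logics with Weakening or Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balasubramanian, Lang and Ramanayake proved that derivability is decidable, in hyper-Ackermannian time, for every analytic structural rule extension of the hypersequent calculi for the commutative Full Lambek logic with weakening or with contraction. Balasubramanian, Greati and Ramanayake later lowered the bound to Ackermannian, using a Karp--Miller style acceleration in the case of weakening. We give one short, self-contained proof of the Ackermannian bound for both families. It reads each rule as a classical clause whose atoms are sequents, and shows that satisfiability of the resulting infinite set of clauses is settled by a finite subset. The calculus is left unchanged, and no proof search, acceleration or ordering on hypersequents is needed. The fuzzy logic $\MTL$ is a special case.
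\end{abstract}

\section{Introduction}

Substructural logics keep track of how often a hypothesis is used. They do so by giving up one or both of two rules of intuitionistic logic: \emph{weakening}, which lets a hypothesis go unused, and \emph{contraction}, which lets it be used twice. Without either we have the commutative Full Lambek logic $\FL{e}$. Restoring weakening gives $\FL{ew}$, or $\FL{elw}$ if it is restored on the left only, and restoring contraction gives $\FL{ec}$. Many fuzzy and relevant logics arise from these by adding axioms.

To decide such a logic one usually starts from a proof calculus with the subformula property. Ciabattoni, Galatos and Terui~\cite{CGT08,CGT17} supplied such calculi for infinitely many axiomatic extensions. Their calculi operate on \emph{hypersequents}, which are finite multisets of sequents read disjunctively. The subformula property does not make the search for a derivation finite, since a formula can occur in a sequent any number of times. Contraction helps here, because a backward search can discard a goal that contracts to an earlier one. Weakening does not allow the same pruning, and so the two rules have been treated by different algorithms.

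\textbf{In this work} we prove the following by a single argument.

\begin{quote}
\emph{For every analytic structural rule extension of the hypersequent calculus $\HFL{elw}$ or $\HFL{ec}$, derivability is decidable and belongs to the class $\mathbf{F}_\omega$ of Ackermannian problems} (Theorems~\ref{thm-decidable} and~\ref{thm-complexity}).
\end{quote}

The argument has three steps.
\begin{enumerate}
\item Each rule instance says that if certain sequents are all true, then one of certain others is true. A hypersequent is underivable when some assignment of truth values to sequents respects the rules and makes all its components false (Lemma~\ref{lem-clauses}).
\item Suppose that such an assignment is given only for multiplicities up to $\kappa m$, where $\kappa$ is a constant of the calculus, and that it does not distinguish between multiplicities $m,m+1,\dots,\kappa m$. Then it extends to all sequents (Lemma~\ref{lem-extension}).
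\item Weakening preserves truth as multiplicities grow, and contraction preserves falsity. In either case, failures of the hypothesis of step~2 at $m=n,\kappa n,\kappa^2n,\dots$ yield a bad sequence for Dickson's lemma, so they cannot go on for long (Lemma~\ref{lem-stability}).
\end{enumerate}

\paragraph{Related work.}
The theorem is known; our contribution is the proof. Ramanayake~\cite{Ram20} proved decidability for the extensions with contraction, generalising Kripke's argument~\cite{Kri59}. Balasubramanian, Lang and Ramanayake~\cite{BLR21} proved decidability for the extensions with weakening, and the bound $\mathbf{F}_{\omega^\omega}$ for both families. They use a forward search for weakening and a backward search for contraction, each with its own ordering on finite sets of vectors and with the length theorems of~\cite{Bal20}. Galatos, Greati, Ramanayake and St.\,John~\cite{GGRS25} extend these results to knotted rules. They also obtain decidability algebraically, from a finite embeddability property proved with residuated frames and hyperframes.

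The closest work is that of Balasubramanian, Greati and Ramanayake~\cite{BGR26}, who first obtained the bound $\mathbf{F}_\omega$. The idea of taking bad sequences of single sequents in place of hypersequents is theirs, and they too single out the rule shape~\eqref{eq-shape} below. They search backwards in modified, invertible calculi. For weakening they add a Karp--Miller style acceleration, together with a gadget that implements a restricted form of contraction. None of this apparatus is needed below, and the two cases differ only in one truth value.

Several of our ingredients are familiar. Lemma~\ref{lem-clauses} is the Lindenbaum argument for multiple-conclusion consequence~\cite{SS78}, and maximal underivable hypersequents are a standard tool in completeness proofs, see e.g.~\cite{Lah13}. Lowering the multiplicities in a rule instance also occurs in~\cite{BLR21}, where it is carried out on derivations. The use of Dickson's lemma to obtain finite countermodels goes back at least to~\cite{MO94}; see also~\cite{BvA02}. We conclude the introduction with two remarks on the scope of the result.

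\subsubsection*{Complexity}
The bound $\mathbf{F}_\omega$ cannot be lowered for the whole family, since $\FL{ec}$ is $\mathbf{F}_\omega$-complete~\cite{Urq99}. The only quantitative fact we need is an Ackermannian bound on controlled bad sequences in $\nn^D$. This is classical~\cite{McA84,FFSS11}. A crude version is enough, and we include its proof.

\subsubsection*{Fuzzy logics}
The monoidal t-norm based logic $\MTL$~\cite{EG01} is $\FL{ew}$ with the axiom $(p\imp q)\lor(q\imp p)$. Its first complexity bound was given in~\cite{BLR21} and improved in~\cite{BGR26}. We recover the improved bound in Corollary~\ref{cor-logics}.

\section{Preliminaries}

Formulas are built from propositional variables and the constants $\top,\bot,1,0$ by the connectives $\land,\lor,\cdot,\imp$. The \emph{norm} $\norm{X}$ of a finite multiset $X$ is its largest multiplicity, or $0$ if $X$ is empty. A finite or infinite sequence $a_0,a_1,\dots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $a_i\le a_j$. We order $\nn^D$ componentwise. Dickson's lemma says that every bad sequence in $\nn^D$ is finite.

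\subsection{Sequents, hypersequents and rules}

A \emph{sequent} $X\Ra\Pi$ has a finite multiset $X$ of formulas as its \emph{antecedent}, and a \emph{succedent} $\Pi$ that is a formula or is empty. Its norm is $\norm{X}$. A \emph{hypersequent} $s_1\mid\dots\mid s_k$ is a finite multiset of sequents, called its \emph{components}.

Rule schemas are written with a hypersequent-variable $H$, multiset-variables $X,Y$, succedent-variables $\Pi$ and formula-variables $A,B$. An \emph{instantiation} maps each variable to an object of its type. Derivations are finite trees of rule instances, as usual. All our calculi contain external contraction and external weakening:
\[
\frac{H\mid X\Ra\Pi\mid X\Ra\Pi}{H\mid X\Ra\Pi}\ (\mathrm{EC})
\qquad\qquad
\frac{H}{H\mid X\Ra\Pi}\ (\mathrm{EW})
\]
Consequently, whether a hypersequent is derivable depends only on its \emph{set} of components. Every other schema has the shape
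\begin{equation}\label{eq-shape}
\frac{H\mid S_1\quad\cdots\quad H\mid S_k}{H\mid T_1\mid\dots\mid T_l}
\qquad(k,l\ge0),
\end{equation}
where the $S_i$ and $T_j$ are schematic sequents. The antecedent of each is a finite list of multiset-variables and schematic formulas. Its succedent is empty, a succedent-variable or a schematic formula.

The calculus $\HFL{e}$ consists of (EC), (EW) and the schemas in Figure~\ref{fig-HFLe}. The calculi $\HFL{elw}$ and $\HFL{ec}$ add, respectively,
\[
\frac{H\mid X\Ra\Pi}{H\mid X,A\Ra\Pi}\ (\mathrm{lw})
\qquad\text{and}\qquad
\frac{H\mid X,A,A\Ra\Pi}{H\mid X,A\Ra\Pi}\ (\mathrm{c}).
\]
The \emph{decision problem} of a calculus is to determine whether an input hypersequent is derivable.

\begin{figure}[t]
\small
\begin{gather*}
\frac{}{A\Ra A}\qquad
\frac{}{\bot,X\Ra\Pi}\qquad
\frac{}{X\Ra\top}\qquad
\frac{}{0\Ra{}}\qquad
\frac{}{{}\Ra1}\qquad
\frac{X\Ra\Pi}{1,X\Ra\Pi}\qquad
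\frac{X\Ra{}}{X\Ra0}
\\[1.5ex]
\frac{X,A,B\Ra\Pi}{X,A\cdot B\Ra\Pi}\qquad
\frac{X\Ra A\quad Y\Ra B}{X,Y\Ra A\cdot B}\qquad
\frac{X\Ra A\quad Y,B\Ra\Pi}{X,Y,A\imp B\Ra\Pi}\qquad
\frac{X,A\Ra B}{X\Ra A\imp B}
\\[1.5ex]
\frac{X,A\Ra\Pi\quad X,B\Ra\Pi}{X,A\lor B\Ra\Pi}\qquad
\frac{X\Ra A_i}{X\Ra A_1\lor A_2}\qquad
\frac{X,A_i\Ra\Pi}{X,A_1\land A_2\Ra\Pi}\qquad
\frac{X\Ra A\quad X\Ra B}{X\Ra A\land B}
\end{gather*}
\caption{The schemas of $\HFL{e}$ other than (EC) and (EW). Every premise and conclusion carries a context ``$H\mid{}$'', which is not shown.}
\label{fig-HFLe}
\end{figure}

\subsection{Analytic structural rules and their logics}

An \emph{analytic structural rule schema}~\cite{CGT08,BLR21} is a schema of shape~\eqref{eq-shape} whose sequents are built from multiset- and succedent-variables only, and in which every variable of a premise occurs in the conclusion. The definition imposes further conditions, such as linearity of the conclusion. They serve cut elimination, and our proofs hold with or without them. An \emph{analytic structural rule extension} of a calculus adds finitely many such schemas.

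Every such extension of $\HFL{elw}$ or $\HFL{ec}$ has the \emph{subformula property}: a derivation of $h$ contains only subformulas of formulas in $h$. This is immediate from the form of the rules.

\begin{example}\label{ex-MTL}
Adding the two schemas
\[
\frac{H\mid X\Ra{}}{H\mid X\Ra\Pi}\ (\mathrm{rw})
\qquad
\frac{H\mid Y_1,X_1\Ra\Pi_1\qquad H\mid Y_2,X_2\Ra\Pi_2}
     {H\mid Y_1,X_2\Ra\Pi_1\mid Y_2,X_1\Ra\Pi_2}\ (\mathrm{com})
\]
to $\HFL{elw}$ gives a calculus for $\MTL$. That is, it derives ${}\Ra A$ exactly when $A$ is a theorem of $\MTL$~\cite{CGT08}.
\end{example}

The next result is used only to restate our theorem in terms of axioms. The classes $\mathcal{P}_3$ and $\mathcal{P}_3'$ of the substructural hierarchy, and acyclicity, are as defined in~\cite{CGT08,CGT17}.

\begin{theorem}[\cite{CGT08,CGT17}]\label{thm-CGT}
Every extension of $\FL{elw}$ by finitely many $\mathcal{P}_3$ axioms has a calculus that is an analytic structural rule extension of $\HFL{elw}$. Every extension of $\FL{ec}$ by finitely many acyclic $\mathcal{P}_3'$ axioms has a calculus that is an analytic structural rule extension of $\HFL{ec}$.
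\end{theorem}

\section{Logics with weakening or contraction: decidability}\label{sec-decidability}

Fix an analytic structural rule extension $\C$ of $\HFL{elw}$ or $\HFL{ec}$, and a constant $\kappa\ge4$ such that no antecedent in a schema of $\C$ lists more than $\kappa$ items.

Let $h$ be the input hypersequent and $n$ its number of symbols (take $n=1$ if $h$ is empty). Let $\Omega$ be the set of subformulas of formulas in $h$, and put $d=|\Omega|\le n$. Write $\Seq$ for the set of sequents whose formulas all lie in $\Omega$, and $\Seq_M$ for the finite set of those of norm at most $M$. The components of $h$ lie in $\Seq_n$.

\subsection{The clause sets $\Phi_M$ and their completeness}

A \emph{clause} is an expression $s_1,\dots,s_k\cl t_1,\dots,t_l$ with all $s_i,t_j\in\Seq$. A map $v$ from sequents to $\{0,1\}$ \emph{satisfies} the clause if $v(s_i)=0$ for some $i$ or $v(t_j)=1$ for some $j$.

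\begin{definition}
The set $\Phi$ consists of
\begin{itemize}
\item the \emph{rule clauses} $I(S_1),\dots,I(S_k)\cl I(T_1),\dots,I(T_l)$, for every schema~\eqref{eq-shape} of $\C$ and every instantiation $I$ for which all these sequents lie in $\Seq$;
\item the \emph{goal clauses} $s\cl{}$, with empty right side, for every component $s$ of $h$.
\end{itemize}
For $M\ge n$, let $\Phi_M$ consist of the clauses of $\Phi$ whose sequents all lie in $\Seq_M$. A \emph{solution} of $\Phi$ is a map $\Seq\to\{0,1\}$ satisfying all its clauses. A solution of $\Phi_M$ is a map $\Seq_M\to\{0,1\}$ satisfying all clauses of $\Phi_M$.
\end{definition}

The set $\Phi_M$ is finite and computable. Indeed, it suffices to instantiate formula-variables in $\Omega$, succedent-variables in $\Omega$ or as empty, and multiset-variables by multisets over $\Omega$ of norm at most $M$.

\begin{lemma}\label{lem-clauses}
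\emph{(i)} If $\Phi$ has a solution, then $h$ is not derivable.\\
\emph{(ii)} If $h$ is not derivable, then $\Phi_M$ has a solution for every $M\ge n$.
\end{lemma}

\begin{proof}
(i) Let $v$ be a solution and suppose that $h$ has a derivation. By the subformula property, all sequents in it lie in $\Seq$. We show by induction that every hypersequent in the derivation has a component of value~$1$. This property is clearly preserved by (EC) and (EW). Consider an instance $I$ of~\eqref{eq-shape}. If $I(H)$ has a component of value~$1$ we are done. Otherwise every $I(S_i)$ has value~$1$ by the induction hypothesis, so some $I(T_j)$ has value~$1$ by the rule clause. Hence $h$ has a component of value~$1$, contrary to the goal clauses.

(ii) Regard subsets of $\Seq_M$ as hypersequents. Extend the set of components of $h$ to a maximal underivable set $U\subseteq\Seq_M$, and put $v(s)=0$ for $s\in U$ and $v(s)=1$ for $s\in\Seq_M\setminus U$. The goal clauses are satisfied. Suppose that a rule clause $s_1,\dots,s_k\cl t_1,\dots,t_l$ of $\Phi_M$ is not. Then no $s_i$ is in $U$, so each $U\mid s_i$ is derivable by maximality. Applying the rule with context $U$ derives $U\mid t_1\mid\dots\mid t_l$. But every $t_j$ is in $U$, so $U$ is derivable, a contradiction.
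\end{proof}

\subsection{Stable solutions and decidability}

For $m\ge1$, the \emph{truncation} $[X]_m$ of a multiset $X$ lowers every multiplicity greater than $m$ to $m$. The truncation $[s]_m$ of a sequent truncates its antecedent.

\begin{definition}
Let $m\ge n$. A solution $v$ of $\Phi_{\kappa m}$ is \emph{$m$-stable} if $v(s)=v([s]_m)$ for all $s\in\Seq_{\kappa m}$.
\end{definition}

\begin{lemma}[extension]\label{lem-extension}
If $v$ is an $m$-stable solution of $\Phi_{\kappa m}$, then $w(s):=v([s]_m)$ is a solution of $\Phi$.
\end{lemma}

\begin{proof}
A component $s$ of $h$ has norm at most $m$, so $w(s)=v(s)=0$. Now take the rule clause given by a schema and an instantiation $I$. Let $I'$ agree with $I$, except that $I'(X)=[I(X)]_m$ for each multiset-variable $X$. Let $S$ be any schematic sequent of the schema. The antecedent of $I'(S)$ is a sum of at most $\kappa$ multisets of norm at most $m$, so $I'(S)\in\Seq_{\kappa m}$. Also $[I(S)]_m=[I'(S)]_m$, because $\min(a_1+\dots+a_r,m)$ does not change when a summand $a_i\in\nn$ is replaced by $\min(a_i,m)$. By stability,
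\[
w(I(S))=v([I(S)]_m)=v([I'(S)]_m)=v(I'(S)).
\]
The clause given by $I'$ lies in $\Phi_{\kappa m}$, so $v$ satisfies it. Hence $w$ satisfies the clause given by $I$.
\end{proof}

\begin{definition}[the procedure]\label{def-procedure}
Put $m_i=\kappa^in$. In \emph{round} $i=0,1,2,\dots$, list all solutions of $\Phi_{m_{i+1}}$ by truth table. If there is none, answer ``derivable''. If one of them is $m_i$-stable, answer ``not derivable''. Otherwise go to the next round.
\end{definition}

By Lemmas~\ref{lem-clauses} and~\ref{lem-extension}, any answer given is correct. It remains to show that an answer is given. Only here do we use weakening or contraction.

For $s,t\in\Seq$, write $s\preceq t$ if $t$ is obtained from $s$ by adding zero or more copies of formulas that already occur in the antecedent of $s$. Directly from the definitions,
\begin{equation}\label{eq-trunc}
[t]_m\preceq t,
\qquad\text{and}\qquad
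s\preceq t \text{ and } \norm{s}\le m \ \text{ imply }\ s\preceq[t]_m .
\end{equation}
Put $b=1$ if $\C$ contains (lw), and $b=0$ otherwise, in which case $\C$ contains (c). Every solution $v$ of $\Phi_M$ is \emph{persistent}: for $s,t\in\Seq_M$,
\begin{equation}\label{eq-persist}
s\preceq t \text{ and } v(s)=b \ \text{ imply }\ v(t)=b .
\end{equation}
It suffices to check this when $t$ adds a single copy to $s$. In that case $\Phi_M$ contains the clause $s\cl t$ from (lw) if $b=1$, and the clause $t\cl s$ from (c) if $b=0$.

\begin{lemma}[stability]\label{lem-stability}
If the procedure reaches round $N$, then there is a $\preceq$-bad sequence $s_0,\dots,s_{N-1}$ with $s_i\in\Seq_{m_{i+1}}$ for each $i$.
\end{lemma}

\begin{proof}
We may assume $N\ge1$. Round $N-1$ gave no answer, so $\Phi_{m_N}$ has a solution $v$. For each $i<N$, the restriction of $v$ to $\Seq_{m_{i+1}}$ is a solution of $\Phi_{m_{i+1}}$. It is not $m_i$-stable, since round $i$ gave no answer. Choose $s_i\in\Seq_{m_{i+1}}$ with $v(s_i)\ne v([s_i]_{m_i})$. As $[s_i]_{m_i}\preceq s_i$, persistence leaves only one possibility:
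\[
v(s_i)=b\qquad\text{and}\qquad v([s_i]_{m_i})\ne b .
\]
Suppose that $i<j$ and $s_i\preceq s_j$. Since $\norm{s_i}\le m_{i+1}\le m_j$, we get $s_i\preceq[s_j]_{m_j}$ from~\eqref{eq-trunc}. Then $v([s_j]_{m_j})=b$ by~\eqref{eq-persist}, a contradiction.
\end{proof}

To pass to vectors, put $D=3d+1$. Encode $s\in\Seq$ as $s^\#\in\nn^D$ by recording
\begin{itemize}
\item for each $A\in\Omega$, its multiplicity in the antecedent;
\item for each $A\in\Omega$, the number $1$ if $A$ is absent from the antecedent, and $0$ otherwise;
\item for each of the $d+1$ possible succedents, $1$ if it is that of $s$, and $0$ otherwise.
\end{itemize}
Then $s\preceq t$ iff $s^\#\le t^\#$, and the entries of $s^\#$ are at most $\max(\norm{s},1)$.

\begin{theorem}\label{thm-decidable}
Every analytic structural rule extension of $\HFL{elw}$ or $\HFL{ec}$ has a decidable decision problem.
\end{theorem}

\begin{proof}
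The finite $\preceq$-bad sequences with $s_i\in\Seq_{m_{i+1}}$ form a finitely branching tree under the prefix order. By Dickson's lemma, applied through $\#$, the tree has no infinite branch. It is therefore finite by K\"onig's lemma. By Lemma~\ref{lem-stability} the procedure halts, and we have seen that its answer is correct.
\end{proof}

\section{The Ackermannian upper bound}

We now bound the number of rounds explicitly. This also proves termination again, without Dickson's or K\"onig's lemma.

\subsection*{Fast-growing functions}

Following~\cite{Sch16}, and writing $f^i$ for the $i$-th iterate of $f$, define
\[
F_0(x)=x+1,\qquad F_{e+1}(x)=F_e^{\,x+1}(x),\qquad F_\omega(x)=F_{x+1}(x).
\]
Each $F_e$ is increasing, and $x<F_e(x)\le F_{e+1}(x)$. Moreover $F_2(x)=2^{x+1}(x+1)-1$, which is at least $2^x$ and at least $x^2+x$. The class $\mathbf{F}_\omega$ consists of the problems decidable in time $F_\omega(f(n))$ for some primitive recursive $f$. It is contained in the hyper-Ackermannian class $\mathbf{F}_{\omega^\omega}$.

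\subsection*{The length of bad sequences}

The next lemma is a weak form of the bounds in~\cite{McA84,FFSS11}. The proof uses the usual decomposition into pieces of lower dimension.

\begin{lemma}\label{lem-length}
Let $p\ge D\ge1$ and $p_i=F_2^{\,i}(p)$. If $x_0,\dots,x_{N-1}$ is a bad sequence in $\nn^D$ and the entries of each $x_i$ are at most $p_i$, then $p_{N+1}\le F_{D+3}(p)$.
\end{lemma}

\begin{proof}
A \emph{box of dimension $e$} is a subset of $\nn^D$ obtained by fixing the values of $D-e$ coordinates. We maintain a list of boxes that, before step $i$, has at most $p_i$ members and covers every vector above none of $x_0,\dots,x_{i-1}$. Initially the list holds just $\nn^D$.

At step $i$, choose a listed box containing $x_i$; there is one since the sequence is bad. Call its dimension the \emph{rank} of the step. Replace it by all the boxes obtained from it by fixing one more coordinate, at a value smaller than the corresponding entry of $x_i$. These cover all its vectors that are not above $x_i$. The new list has at most $p_i+Dp_i\le p_{i+1}$ members, as required.

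We prove by induction on $e$ that, for $0\le i\le j\le N$,
\[
\text{if steps $i,\dots,j-1$ all have rank $<e$, then $p_{j+1}\le F_{e+2}(p_i)$.}
\]
For $e=0$ the hypothesis forces $j=i$, and $p_{i+1}=F_2(p_i)$. Now suppose that steps $i,\dots,j-1$ all have rank at most $e$. None of them creates a box of dimension $e$, and each one of rank $e$ removes such a box. So those of rank $e$ are $j_1<\dots<j_q$ with $q\le p_i$. Put $j_0=i-1$ and $j_{q+1}=j$. The steps strictly between $j_r$ and $j_{r+1}$ have rank less than $e$, so $p_{j_{r+1}+1}\le F_{e+2}(p_{j_r+1})$ for $0\le r\le q$. Composing these inequalities gives $p_{j+1}\le F_{e+2}^{\,q+1}(p_i)\le F_{e+3}(p_i)$.

The lemma is the case $e=D+1$, $i=0$, $j=N$.
\end{proof}

\subsection*{The running time}

\begin{theorem}\label{thm-complexity}
For every analytic structural rule extension of $\HFL{elw}$ or $\HFL{ec}$, the decision problem is in $\mathbf{F}_\omega$, and hence in $\mathbf{F}_{\omega^\omega}$.
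\end{theorem}

\begin{proof}
Put $p=\kappa n$, so that $p\ge\kappa$ and $p\ge3d+1=D$. Since $F_2(x)\ge\kappa x$ for $x\ge\kappa$, we have $m_{i+1}=\kappa^ip\le p_i$ for all $i$. Suppose that the procedure reaches round $N$. Lemma~\ref{lem-stability} gives a bad sequence $s_0^\#,\dots,s_{N-1}^\#$ in $\nn^D$ in which the entries of $s_i^\#$ are at most $p_i$. By Lemma~\ref{lem-length},
\[
m_{N+1}\le p_N\le F_{D+3}(p).
\]
Let $N$ be the last round and put $M=m_{N+1}$. There are at most $M$ rounds. As $d\le M$, each round involves $2^{O(M^2)}$ sequents and instantiations, so the whole run takes time $2^{2^{O(M^2)}}$. This is at most $F_2^{\,k}(M)$ for a constant $k$ that depends only on $\C$, and
\[
F_2^{\,k}(M)\le F_{D+3}^{\,k+1}(p)\le F_{D+4}(p+k)\le F_\omega(\kappa n+k+3).\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm-CGT} and Example~\ref{ex-MTL}, this gives the result for logics.

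\begin{corollary}\label{cor-logics}
Theoremhood is in $\mathbf{F}_\omega$ for every extension of $\FL{elw}$ by finitely many $\mathcal{P}_3$ axioms, and for every extension of $\FL{ec}$ by finitely many acyclic $\mathcal{P}_3'$ axioms. In particular, $\MTL$ is in $\mathbf{F}_\omega$.
\end{corollary}

\section{Conclusion}

The hypersequent structure enters the proof only in Lemma~\ref{lem-clauses}, where it allows a clause to have several sequents on its right side. Nothing afterwards depends on how many there are. This explains why hypersequent rules obey the same Ackermannian bound as sequent rules.

Weakening and contraction enter only through~\eqref{eq-persist}. The procedure therefore gives correct answers for every analytic structural rule extension of $\HFL{e}$, including the calculus $\HFL{e}+(\mathrm{com})$ for uninorm logic, although our argument no longer shows that it halts. We have proved no lower bounds, and in particular we leave open whether $\MTL$ has a primitive recursive decision procedure.

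\end{document}
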